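\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cA}{{\cal A}}
\newcommand{\vev}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\large\bf Spin-Statistics Theorem for Confined Fields\\
in Path Integral Formulation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the spin-statistics theorem for fields which carry a gauge
charge, confined or not, assuming positive norm only for gauge
invariant observables. The proof is given in the lattice path integral.
It uses neither perturbation theory, nor continuous Lorentz invariance,
nor the cluster property. It covers any spin and any interaction, with
any compact gauge group in dimension $d\geq3$ and any compact abelian
one in $d\geq2$. A correlation function is shown to vanish whenever a
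time slice separates an odd number of variables with abnormal
statistics from the remaining matter variables. The proof combines an
exact identity for the norm of a particle-antiparticle pair, read in
two perpendicular time directions, with the fact that a fluctuating
gauge field transmits positivity from color singlets to all operators
without center charge. The fluctuations are necessary: a frozen
non-abelian gauge field admits propagating anticommuting scalars.
\end{abstract}

\section{Introduction}

The connection between spin and statistics is due to Fierz and Pauli
\cite{pauli}. It was extended to interacting fields by L\"uders and
Zumino and by Burgoyne \cite{luders,sw}. These proofs concern a Lorentz
covariant field and rest on three properties:\\
1. No state has less energy than the vacuum.\\
2. At space-like distances the field commutes or anticommutes with its
adjoint.\\
3. The states which the field creates have positive norm.

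Fujikawa \cite{fujikawa} recast the theorem in the path integral. There
the first property is built into the $i\epsilon$ prescription and the
second into the measure, so that everything depends on the third. He
exhibited negative norms in the propagators of anticommuting scalars
and of commuting Dirac fields. Following Feynman \cite{feynman}, he also
gave an argument which looks only at the gauge field: abnormal
statistics reverses the sign of the Weyl anomaly, in conflict with the
K\"all\'en-Lehmann bound. Both arguments are made for spins $0$ and
$1/2$, and they treat interactions by perturbation theory.

The third property cannot be assumed for a quark. A quark field creates
no physical state, and in covariant gauges it acts in a space of
indefinite metric. The more general theorems do not close this gap. In
the algebraic approach positivity is required only of observables, but
the conclusion concerns charges which occur as superselection sectors
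\cite{dhr,gl,kuckert}, and a confined charge is not of this kind. The
theorems for curved space-time \cite{verch}, for nets of standard
subspaces \cite{mno}, and for topological and functorial field theories
\cite{tqft,mw} likewise concern positive state spaces. Greenberg
\cite{greenberg} discussed fields without asymptotic limits, on the
basis of canonical equal-time commutators. The lattice proofs of
positivity \cite{osei,luscher} run in the opposite direction, since they
start from a given action with normal statistics. We know of no theorem
which prevents a confined field from having abnormal statistics, with
all of its negative norms hidden from gauge invariant observables.

The purpose of this paper is to prove such a theorem. We assume
reflection positivity \cite{os} for gauge invariant, neutral
observables, invariance under lattice translations and one rotation by
$90$ degrees, and that the gauge field is not frozen. We then show that
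a variable with abnormal statistics cannot propagate across any time
slice. The statement is exact, and the form of the action does not
enter.

Several ingredients have earlier sources. The idea of locating the
contradiction in the probability of pair creation is Feynman's
\cite{feynman}, and the Euclidean treatment of spin and statistics goes
back to Schwinger \cite{schwinger}. Rotations were written as products
of two reflections in this context by Kuckert \cite{kuckert}. Repeated
reflections in several planes are familiar from statistical mechanics
\cite{fils}. The new steps are the sum rule (\ref{sumrule}) and
Lemma~\ref{color}, which together remove the need for positivity of the
charged fields.

We proceed as follows. Section 2 defines the path integral and states
the theorem. In Section 3 we show that abnormal statistics gives a
negative norm to a particle-antiparticle pair. This pair need not be a
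color singlet, and in Section 4 we show that its norm must nevertheless
be non-negative. Section 5 completes the proof and gives a second
version for pure phases. Section 6 treats scalar and Dirac particles
explicitly. In Section 7 we examine which assumptions are necessary.

\section{Path integral measure and positive norm condition}

We define the local measure by taking space-time to be the lattice
${\mathbb Z}^d$, $d\geq2$. The gauge group $G$ is a compact Lie group,
possibly finite or trivial, with center $Z$. Each link carries a
variable $U(x,y)=U(y,x)^{-1}\in G$. Each site carries the same finite
set of matter variables, conjugates included. Some of these commute and
the others are Grassmann numbers, and each kind spans a representation
of $G$.

An {\em operator} is a finite sum of terms
\begin{equation}
f(U)\times(\mbox{monomial in the matter variables}),
\label{op}
\end{equation}
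where $f$ is a continuous function of finitely many links. A gauge
transformation $g(x)$ acts by
$(\alpha_gA)(U,\phi)=A(g^{-1}\cdot U,g^{-1}\cdot\phi)$. We write
$\varepsilon$ for the map which changes the sign of all Grassmann
variables.

Spin enters through the rotation $\rho$ by $90$ degrees in the
$(x^0,x^1)$ plane, which takes the positive $x^0$ axis to the positive
$x^1$ axis. It moves the links and sites, and acts on the indices of the
matter variables by a constant matrix. The full turn
\begin{equation}
\sigma=\rho^4
\end{equation}
is $+1$ on variables of integer spin and $-1$ on those of half-integer
spin. Nothing else about the spin will be used.

Hermitian conjugation is represented by an antilinear map $\Theta_0$
which accompanies the reflection $\theta:x^0\to-x^0$. It sends $f(U)$ to
$f(\theta U)^*$, and a matter variable at $x$ to a fixed linear
combination of those at $\theta x$. It satisfies
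\begin{equation}
\Theta_0(AB)=\Theta_0(B)\Theta_0(A),\qquad \Theta_0^2=1,\qquad
\Theta_0\rho\,\Theta_0=\rho^{-1}.
\label{theta}
\end{equation}
The last relation is the Euclidean form of the statement that hermitian
conjugation commutes with boosts. Both $\rho$ and $\Theta_0$ commute
with $\varepsilon$, and they carry a gauge transformation into the
rotated or reflected one. For scalar and Dirac fields, with hermitian
$\gamma$ matrices,
\begin{equation}
\Theta_0\phi(x)=\bar\phi(\theta x),\qquad
\Theta_0\psi(x)=\bar\psi(\theta x)\gamma_0,\qquad
\Theta_0\bar\psi(x)=\gamma_0\psi(\theta x),
\label{std}
\end{equation}
whatever the statistics. Higher spins are obtained from tensor products.

The reflection of $x^1$ is $\Theta_1=\rho\,\Theta_0\rho^{-1}$. By
(\ref{theta}) we have $\Theta_1\Theta_0=\rho^2$ and
$\Theta_0\Theta_1=\rho^{-2}$, and therefore
\begin{equation}
\Theta_0\Theta_1=\sigma\,\Theta_1\Theta_0 .
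\label{comm}
\end{equation}

We also allow global charges to be unobservable. Let $K$ be a compact
abelian group of constant linear transformations of the matter variables
which commutes with $\rho$, $\Theta_0$ and all gauge transformations. We
require it to contain $\sigma$, $\varepsilon$ and the constant gauge
transformations with values in $Z$. It may be just the group generated
by these, or it may also contain baryon and flavor numbers. Every
operator is a sum of operators of definite charge under $K$, and
$\Theta_0,\Theta_1$ reverse this charge because they are antilinear. We
call an operator
\begin{itemize}
\item {\em neutral} if it is invariant under $K$;
\item an {\em observable} if it is neutral and gauge invariant;
\item {\em abnormal} if it is odd under $\chi=\sigma\varepsilon$.
\end{itemize}
Thus a monomial is abnormal when it contains an odd number of variables
which violate the usual relation between spin and statistics.

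The path integral is a linear functional $\vev{\,\cdot\,}$ on operators
with $\vev{1}=1$. For a fixed monomial and a fixed finite set of links
in (\ref{op}), it is assumed to be bounded by a constant times
$\sup|f|$. For $\mu=0,1$, let $\cA_\mu$ consist of the operators whose
links lie in $x^\mu\geq0$ and whose matter variables lie in $x^\mu>0$.
The inner product for the time direction $\mu$ is
\begin{equation}
(A,B)_\mu=\vev{\Theta_\mu(A)B},\qquad A,B\in\cA_\mu .
\end{equation}
Our first two conditions are the following.
\begin{itemize}
\item[(I)] The path integral is invariant under gauge transformations,
$K$, lattice translations and $\rho$, and
$\vev{\Theta_0A}=\vev{A}^*$.
\item[(II)] $(O,O)_0\geq0$ for every observable $O\in\cA_0$.
\end{itemize}

We call the plane $x^0=0$ the {\em mirror}. Let $f\geq0$ be a function
of links in the mirror and $\bar f$ its gauge average. Then
$\vev{f}=(\bar f^{1/2},\bar f^{1/2})_0\geq0$. These links therefore have
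a probability distribution $P$, even when the action is complex.

A configuration on the links of a cube $B$ in the mirror is called
{\em irreducible} if the only gauge transformations on $B$ which fix it
are the constants in $Z$. Equivalently, no element outside $Z$ commutes
with all holonomies of loops in $B$ based at one point. Irreducibility
on $B$ implies irreducibility on any larger cube. The irreducible
configurations form an open set, since for a compact Lie group action
the stabilizers of nearby points are conjugate to subgroups of the given
stabilizer \cite{bredon}. Our third condition says that the gauge field
is not frozen.
\begin{itemize}
\item[(III)] The probability that a cube in the mirror is irreducible
tends to one as its side tends to infinity.
\end{itemize}
For abelian $G$ this is automatic in every $d\geq2$. For connected $G$
and $d\geq3$ it holds as soon as finite sets of links have a density
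with respect to Haar measure, because almost every pair of elements
generates a dense subgroup of $G$ \cite{auerbach}. In Section 6 we
verify it for the usual actions and every compact $G$.

\begin{theorem}\label{main}
Assume {\rm(I)--(III)}. Let the matter variables of two operators $X$
and $Y$ lie strictly on opposite sides of a plane $x^0=n$ or $x^1=n$,
$n\in{\mathbb Z}$. Their dependence on the links is arbitrary. If $Y$ is
abnormal, then
\begin{equation}
\vev{XY}=0 .
\end{equation}
\end{theorem}
Neither $X$ nor $Y$ has to be gauge invariant. For example, the theorem
applies to $\bar\psi(x)W(x,y)\psi(y)$ with any Wilson line $W$.

\section{Abnormal statistics and the norm of a pair}

Let $F\in\cA_0\cap\cA_1$ be an operator of definite charge in the
quadrant. We can pair it with its image in either plane:
\begin{equation}
M=\Theta_1(F)F\in\cA_0,\qquad N=\Theta_0(F)F\in\cA_1 .
\end{equation}
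Both operators are neutral. The norms $(M,M)_0$ and $(N,N)_1$ involve
the same four images of $F$, one in each quadrant, and we now compare
them.

\begin{lemma}\label{pair}
Assume {\rm(I)}, and put $a=\vev{M}$ and $b=\vev{N}$. These numbers are
real, and if $F$ is abnormal then
\begin{equation}
(M-a,M-a)_0+(N-b,N-b)_1=-a^2-b^2 .
\label{sumrule}
\end{equation}
\end{lemma}

\noindent{\em Proof.} Write $F_0=\Theta_0F$, $F_1=\Theta_1F$ and
$F_{10}=\Theta_1\Theta_0F$. Let $\sigma_F,\varepsilon_F,\chi_F$ be the
eigenvalues of $\sigma,\varepsilon,\chi$ on $F$. From (\ref{theta}) and
(\ref{comm}),
\begin{equation}
\Theta_0(M)M=\sigma_F\,F_0F_{10}F_1F,\qquad
\Theta_1(N)N=F_1F_{10}F_0F .
\end{equation}
The first three factors appear in opposite orders. Reversing them takes
three transpositions, which give $\varepsilon_F^3=\varepsilon_F$. Hence,
already before integration,
\begin{equation}
\Theta_0(M)M=\chi_F\,\Theta_1(N)N .
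\label{cross}
\end{equation}
Condition (I) gives $\vev{\Theta_\mu A}=\vev{A}^*$ for both values of
$\mu$. Since $\Theta_1M=M$ and $\Theta_0N=N$, the numbers $a$ and $b$
are real. It follows that $(M-a,M-a)_0=(M,M)_0-a^2$ and
$(N-b,N-b)_1=(N,N)_1-b^2$. Adding these and using (\ref{cross}) with
$\chi_F=-1$ proves (\ref{sumrule}). \hfill$\square$

\medskip
Equation (\ref{sumrule}) is an exact form of Feynman's negative
probability for pair creation. One of the two pair states, with its
vacuum component removed, has a squared norm of at most
$-(a^2+b^2)/2$. Here $a$ and $b$ are the amplitudes for $F$ to propagate
to its images.

For abelian $G$ we may take $F=W(0,x)\psi(x)$, with the Wilson line
inside the quadrant. Then $M$ and $N$ are observables, and (II) gives
$a=b=0$ at once. For non-abelian $G$ this is not enough. The operator
$F$ now has a color index at the origin, and a contraction of the four
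indices which is a singlet for one time direction is a mixture of
representations for the other. We thus need positivity beyond the
singlet sector.

\section{Positive norm for colored operators}

The idea is to neutralize the color of an operator with gauge fields
which lie in the mirror. Such fields are only complex conjugated by the
reflection, and so they can be made to drop out of the norm.

\begin{lemma}\label{color}
Assume {\rm(I)--(III)}. Then $(A,A)_\mu\geq0$ for $\mu=0,1$ and every
neutral $A\in\cA_\mu$, whether or not $A$ is gauge invariant.
\end{lemma}

\noindent{\em Proof.} By invariance under $\rho$ it suffices to take
$\mu=0$.

{\em Step 1: reduction to a trace.} By the Peter-Weyl theorem and the
boundedness of the path integral, we may assume that the link functions
in $A$ are polynomials in matrix elements of representations of $G$.
The gauge transforms of $A$ then span a finite-dimensional space.

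A gauge transformation supported in $x^0>0$ does not act on
$\Theta_0A$, and one supported in $x^0<0$ does not act on $A$. So
$(A,A)_0$ is unchanged if we replace $A$ by its average over the gauge
transformations in $x^0>0$, and we do so.

Let $V$ be the span of the transforms of $A$ under gauge transformations
in the mirror. Every element of $V$ is neutral, and is invariant under
gauge transformations off the mirror. Consequently a transformation
which equals a constant in $Z$ on all the mirror sites involved in $A$
acts trivially on $V$.

Give $V$ an invariant positive scalar product. By (I), the form
$(\,\cdot\,,\cdot\,)_0$ on $V$ is hermitian and invariant, so its
eigenspaces are invariant. Let $A_1,\dots,A_n$ be an orthonormal basis
of an eigenspace with eigenvalue $\lambda$. Then
\begin{equation}
\alpha_gA_i=\sum_jA_j\,\pi_{ji}(g)
\end{equation}
with $\pi$ unitary and trivial on constants in $Z$, and
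\begin{equation}
n\lambda=\vev{T},\qquad T=\sum_{i=1}^n\Theta_0(A_i)A_i .
\end{equation}
The operator $T$ is an observable. We have to show that $\vev{T}\geq0$.

{\em Step 2: neutralizing the color.} Let $B'$ be any cube in the
mirror. Let $w$ be a continuous gauge invariant function of its links,
with $0\leq w\leq1$, whose support is contained in the irreducible set.
We claim that
\begin{equation}
\vev{wT}\geq0 .
\label{wT}
\end{equation}
Choose a cube $B$ which contains $B'$ and all mirror sites involved in
the $A_i$, and regard $w$ as a function of the links of $B$. Call a
continuous ${\mathbb C}^n$-valued function $u$ of these links
{\em covariant} if $u(g\cdot U)=\pi(g)u(U)$ for all $g\in G^B$.

For any $U_0$ in the support of $w$ and any $v\in{\mathbb C}^n$, there
is a covariant $u$ with $u(U_0)=v$. Indeed, the formula
$u(g\cdot U_0)=\pi(g)v$ is unambiguous, because the stabilizer of $U_0$
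consists of the constants in $Z$. It defines a continuous function on
the compact orbit of $U_0$. Extend this function continuously to all
configurations, and replace the extension by
$\int dg\,\pi(g)^{-1}u(g\cdot U)$. The result is covariant and has the
same values on the orbit.

By compactness, finitely many covariant functions $u^1,\dots,u^s$ span
${\mathbb C}^n$ at every point of the support of $w$. The matrix
$Q=\sum_\beta u^\beta u^{\beta\dagger}$ is positive definite there, and
$Q(g\cdot U)=\pi(g)Q(U)\pi(g)^\dagger$. Define
\begin{equation}
v^\beta=w^{1/2}Q^{-1/2}u^\beta
\end{equation}
on the support of $w$, and $v^\beta=0$ elsewhere. These functions are
continuous and covariant, and
$\sum_\beta v^\beta v^{\beta\dagger}=w\,{\bf 1}$. The operators
\begin{equation}
O_\beta=\sum_iv^\beta_i(U)A_i
\end{equation}
are therefore observables in $\cA_0$. Since $\Theta_0$ acts on
$v_i^\beta$ by complex conjugation,
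\begin{equation}
\sum_\beta\Theta_0(O_\beta)O_\beta
=\sum_{i,j}\Big(\sum_\beta v_i^{\beta*}v_j^\beta\Big)
\Theta_0(A_i)A_j=wT .
\end{equation}
Condition (II) now gives (\ref{wT}).

{\em Step 3: removal of $w$.} Fix an integer $r$ such that all variables
in $T$ lie in $x^1<r$, and let $\delta>0$. By (III) and translation
invariance, there is a cube $B'$ in the mirror, contained in
$x^1\geq r$, which is irreducible with probability greater than
$1-\delta$. The irreducible set is open and gauge invariant, so it
contains a compact invariant subset of probability greater than
$1-\delta$. Take $w$ as in Step 2 and equal to one on this subset. Then
$\vev{1-w}<\delta$.

Let $\Theta'$ be the translate of $\Theta_1$ which reflects in the plane
$x^1=r$. By (I) and (II) it defines a non-negative form on the
observables on the positive side of this plane. Both $\Theta'T$ and
$1-w$ are such observables, and the Schwarz inequality gives
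\begin{equation}
|\vev{T(1-w)}|^2\leq\vev{T\,\Theta'(T)}\;\vev{\Theta'(1-w)\,(1-w)} .
\end{equation}
In the last factor, $1-w$ and its image are both functions of links in
the mirror $x^0=0$ with values in $[0,1]$. This factor is thus an
integral with respect to $P$ and is less than $\delta$. With (\ref{wT})
we obtain
\begin{equation}
\vev{T}\geq-\big(\delta\,\vev{T\,\Theta'(T)}\big)^{1/2}.
\end{equation}
Since $T$ and $r$ do not depend on $\delta$, it follows that
$\vev{T}\geq0$. \hfill$\square$

\section{Statistics for arbitrary spin}

We can now prove Theorem~\ref{main}. By rotation and translation we may
take the plane to be $x^1=0$, with the matter variables of $Y$ in
$x^1>0$. By linearity we may take $XY$ to be a product of two monomials
of definite charge and one function $f(U)$.

Every link lies in $x^1\geq0$ or in $x^1\leq0$. Hence $f$ is a uniform
limit of sums of products of a function of the links on one side and a
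function of the links on the other. It is thus enough to prove
\begin{equation}
(F',F)_1=0
\label{goal}
\end{equation}
for $F,F'\in\cA_1$ of definite charge, with $F$ abnormal. After a
translation in the $x^0$ direction, both operators lie in
$\cA_0\cap\cA_1$.

If their charges differ, (\ref{goal}) follows from invariance under
$K$. Otherwise both belong to the vector space $E$ of operators in
$\cA_0\cap\cA_1$ with one given charge, and all elements of $E$ are
abnormal because $\chi\in K$. Apply Lemma~\ref{pair} to an arbitrary
$F\in E$. The operators $M-a$ and $N-b$ are neutral, so the left side of
(\ref{sumrule}) is non-negative by Lemma~\ref{color}. Hence
\begin{equation}
(F,F)_1=a=0\qquad\mbox{for all }F\in E .
\end{equation}
Polarization gives (\ref{goal}), and the theorem is proved.
\hfill$\square$

\medskip
In particular, consider a correlation function of matter variables whose
times differ pairwise by at least two lattice spacings, with arbitrary
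Wilson lines and loops inserted. If any one of the variables is
abnormal, we can cut the lattice just before the latest abnormal one,
and the function vanishes. The vanishing is exact at every lattice
spacing, so it persists in any continuum limit of these functions.

When there is no gauge field, Lemma~\ref{color} is the same as (II) and
the proof is purely algebraic. It then applies directly to continuum
fields smeared over disjoint regions, with (II) imposed on neutral
polynomials in such fields.

In a pure phase we can weaken the other assumptions, and also recover
positivity for the charged operators themselves. Let $\tau_n$ be the
translation by $n$ steps along $x^1$.

\begin{theorem}\label{pure}
Assume {\rm(I)} with the half turn $\rho^2$ in place of $\rho$, and
{\rm(II)}. Assume that some cube in the mirror is irreducible with
positive probability, and that
$\vev{O\,\tau_nO'}\to\vev{O}\vev{O'}$ as $n\to\infty$ for all
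observables $O,O'$. Then the conclusion of Theorem~\ref{main} holds for
the planes $x^0=n$. Moreover, there is $k\in K$ such that
\begin{equation}
(F,kF)_0\geq0\qquad\mbox{for all }F\in\cA_0 .
\label{allpos}
\end{equation}
\end{theorem}

\noindent{\em Proof.} Steps 1 and 2 of Lemma~\ref{color} do not use
rotation invariance. Choose $w$ as in Step 2 with $\vev{w}>0$. Then
$0\leq\vev{T\tau_nw}\to\vev{T}\vev{w}$, so Lemma~\ref{color} holds for
$\mu=0$.

The cluster property can now be used in the customary way \cite{sw}.
Let $F,F'\in\cA_0$ have definite charges. For large $n$ the neutral
operators $\Theta_0(F)F$ and $\tau_n(\Theta_0(F')F')$ involve disjoint
sets of sites, and can be gauge averaged separately. Hence
\begin{equation}
(F\tau_nF',F\tau_nF')_0\longrightarrow(F,F)_0\,(F',F')_0 .
\label{cluster}
\end{equation}
If the charges are opposite, the left side is non-negative, and so is
the limit. The operator $\Theta_1F\in\cA_0$ has charge opposite to that
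of $F$. By (\ref{comm}) and $\Theta_1=\rho^2\Theta_0$,
\begin{equation}
(\Theta_1F,\Theta_1F)_0=\sigma_F\vev{\Theta_1(F\,\Theta_0F)}
=\chi_F\,(F,F)_0 .
\label{anti}
\end{equation}
Taking $F'=\Theta_1F$ in (\ref{cluster}) gives $\chi_F(F,F)_0^2\geq0$.
So $(F,F)_0=0$ for abnormal $F$, and polarization gives the first claim
as before.

Next let $F$ and $H$ have the same charge $q$, with $\chi=+1$. Taking
$F'=\Theta_1H$ gives $(F,F)_0(H,H)_0\geq0$. The form is therefore
semidefinite on the operators of charge $q$. Let $\Sigma$ be the set of
charges for which it is not zero, and let $\eta(q)$ be its sign. By
(\ref{cluster}) and (\ref{anti}), $\Sigma$ is a subgroup of the dual
group of $K$ and $\eta$ is a character of $\Sigma$. Extend $\eta$ to the
whole dual group. By Pontryagin duality it has the form $\eta(q)=q(k)$
for some $k\in K$. Different charges are orthogonal, and (\ref{allpos})
follows. \hfill$\square$

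\medskip
The element $k$ only changes the phases in the definition of
$\Theta_0$. In a pure phase, the Euclidean form of property 3 for
charged fields is thus a consequence of positivity for observables.

\section{Statistics for scalar and Dirac particles}

Theorem~\ref{main} allows abnormal variables which do not propagate,
such as auxiliary fields. We now check that it excludes the usual
kinetic terms at every coupling.

Take $d=4$, any compact $G$, and the Wilson plaquette action $S_G$ with
any real coupling. Add finitely many scalar or Dirac multiplets in
unitary representations of $G$. Each has a mass $m>0$, an action
$\bar\psi D\psi$, and either statistics. With
$(V_\mu\psi)(x)=U(x,x+\hat\mu)\psi(x+\hat\mu)$ and
$\Pi_\mu^\pm=(1\pm\gamma_\mu)/2$, the scalar and Wilson-Dirac operators
are
\begin{equation}
D=m^2+8-\sum_\mu(V_\mu+V_\mu^\dagger),\qquad
D=m+4-\sum_\mu(\Pi_\mu^-V_\mu+\Pi_\mu^+V_\mu^\dagger).
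\end{equation}
The operators $V_\mu$ and $\Pi_\mu^-V_\mu+\Pi_\mu^+V_\mu^\dagger$ are
unitary. So $D$ has a positive hermitian part, and the Gaussian integral
exists for commuting variables too. The hopping expansion of $D^{-1}$
converges uniformly in $U$, and its matrix elements are continuous
functions of $U$. On a torus $\det D>0$. In the Dirac case this holds
because $\det D$ is real by $\gamma_5D\gamma_5=D^\dagger$, never zero
for $m>0$, and positive for large $m$.

Let $\nu$ be a weak limit, along a sequence of growing symmetric tori,
of the probability measures proportional to
\begin{equation}
e^{-S_G(U)}\prod_{\rm multiplets}(\det D)^{\pm1}\prod_{\rm links}dU .
\end{equation}
The upper sign belongs to Grassmann variables, and Dirac fields are
taken antiperiodic in all directions. The path integral is defined by
Wick contraction with $D^{-1}$, followed by integration over $\nu$.
Condition (I) holds with the reflections (\ref{std}), and $K$ may
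include the phase rotation of each multiplet.

Condition (III) also holds. Changing one link changes $D$ by an operator
of bounded rank and norm, while $\|D^{-1}\|$ is bounded. The weight
therefore changes by a factor bounded above and below, uniformly in the
volume. Hence the conditional distribution of the links of a fixed cube,
given all other links, has a Haar density bounded above and below.

A compact Lie group has a finitely generated dense subgroup. For a large
enough cube the irreducible set is therefore non-empty and, being open,
has positive Haar measure. Its conditional probability is then at least
some $c>0$. A cube containing $j$ disjoint copies of this one is
reducible with probability at most $(1-c)^j$. This bound passes to the
limit $\nu$, because the densities of finite sets of links are uniformly
bounded.

\begin{corollary}
If at least one multiplet has abnormal statistics, then for every value
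of the gauge coupling and the masses there is an observable
$O\in\cA_0$ with $(O,O)_0<0$.
\end{corollary}

\noindent{\em Proof.} Otherwise (II) holds, and Theorem~\ref{main}
gives for this multiplet
\begin{equation}
\int d\nu(U)\,f(U)\,D^{-1}(x,y;U)=0\qquad\mbox{if }|x^1-y^1|\geq2
\end{equation}
for all $f$. These elements of $D^{-1}$ therefore vanish for any $U$ in
the support of $\nu$. Fix such a $U$, and let $u\neq0$ be a column of
$D^{-1}$ with its source in the slice $x^1=0$. Let $u_n$ be the
restriction of $u$ to the slice $x^1=n$. Then $u_n=0$ for $|n|\geq2$,
and $Du=0$ on all slices with $n\neq0$.

For a scalar, the equations on the slices $\pm2$ give $u_{\pm1}=0$. The
equation on slice $1$ then gives $u_0=0$, a contradiction.

For a Dirac field, the equation on a slice $n\neq0$ reads
\begin{equation}
D_\perp u_n=\Pi_1^-V_1u_{n+1}+\Pi_1^+V_1^\dagger u_{n-1},
\end{equation}
where $D_\perp$ acts within the slice and has hermitian part at least
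$m+1$. For $n=2$ it gives $\Pi_1^+u_1=0$. For $n=1$ it gives
$D_\perp u_1=\Pi_1^+V_1^\dagger u_0$, and the right side is orthogonal
to $u_1$. Hence $u_1=0$ and $\Pi_1^+u_0=0$. The slices $-2$ and $-1$
give in the same way $u_{-1}=0$ and $\Pi_1^-u_0=0$. Again $u=0$, a
contradiction. \hfill$\square$

\medskip
For normal statistics, reflection positivity of the Wilson action in
planes through sites is a known theorem \cite{osei,luscher}, so our
conditions are not empty.

The corollary includes an abnormal multiplet accompanied by a normal one
of the same spin, mass and representation. Their determinants cancel,
and no test on the gauge field alone, such as the sign of the Weyl
anomaly, can detect them. This degenerate case is familiar from
partially quenched QCD, where the violation of positivity is seen in the
sign of the ghost pion correlator \cite{sharpe}.

\section{Discussion}

Condition (III) cannot be dropped, even in a pure phase. Take a free
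Wilson fermion of mass $m>0$ in $d=4$, with normal statistics. Declare
its spinor index to be a color index of $G=SU(4)$, and declare $\psi$ to
be a scalar. That is, let $\rho$ only move the sites, and put
$\Theta_0\psi(x)=\bar\psi(\theta x)$. Define
\begin{equation}
\vev{A}=\vev{\,\bar A|_{U=1}\,}_{\rm free},
\end{equation}
where $\bar A$ is the gauge average of $A$.

The operator $\bar A|_{U=1}$ is invariant under constant $SU(4)$
transformations. The new $\Theta_0$ and $\rho$ differ from those of the
Dirac field by the constant matrices $\gamma_0$ and
$\exp(\pm\pi\gamma_0\gamma_1/4)$, which lie in $SU(4)$. They therefore
act on $\bar A|_{U=1}$ exactly as the old ones do. Conditions (I) and
(II), and the cluster property of observables, are inherited from the
free fermion. Nevertheless
\begin{equation}
\vev{\bar\psi(x)W(x,y)\psi(y)}=-{\rm tr}\,D^{-1}(y,x).
\end{equation}
At momentum $p$ along $x^1$, the Fourier transform of the right side is
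\begin{equation}
-\frac{4(1+m-\cos p)}{(1+m)^2+1-2(1+m)\cos p}\,.
\end{equation}
This is not a trigonometric polynomial, so the anticommuting scalar
propagates over arbitrarily large distances. Color has taken over the
role of spin, in a way reminiscent of spin from isospin \cite{jackiw}.
Theorem~\ref{main} shows that a fluctuating gauge field does not permit
this.

It also matters that the mirrors pass through sites. Consider scalar
electrodynamics with the mirrors $x^0=1/2$ and $x^1=1/2$, and compose
$\Theta_0$ with the gauge transformation $g(x)=(-1)^{x^1}$. This does
not change its action on any observable, but it reverses the sign of
$(\Theta_1\Theta_0)^2$ on a scalar of unit charge. For such mirrors the
observables do not even determine the spin of a charged variable.

We should state the limits of the result. It assumes exact positivity at
finite lattice spacing, and it does not construct a continuum limit. It
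does not cover non-abelian groups in $d=2$, where the mirror contains no
loops. It is consistent with Faddeev-Popov ghosts and Pauli-Villars
regulators, since theories containing them are not required to satisfy
both (I) and (II).

To summarize, positive norm for gauge invariant observables is enough to
fix the statistics of every propagating matter field in a path integral
with a fluctuating gauge field. This holds for any spin and at any
coupling, and confinement provides no exception.

\end{document}
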